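\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\title{Generalized Brauer-Severi Varieties and Amitsur's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\noindent
Fix a field $K$ and a central simple $K$-algebra $A$ of degree $n$. For
$0<k<n$, the right ideals of $A$ of dimension $kn$ are parametrized by a form
$X_k(A)$ of the Grassmannian $\Gr(k,n)$; the usual Brauer-Severi variety is
$X_1(A)$. For $r$ prime to $n$, write $A^r$ for the algebra of degree $n$ whose
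Brauer class is $r$ times that of $A$. Amitsur \cite{Amitsur} conjectured that
$X_1(A)$ and $X_1(A^r)$ are birational, and Krashen \cite{Krashen} asked
whether $X_k(A)$ and $X_k(A^r)$ are birational for every $k$. Put
$d=\gcd(k,n)$. We show that when $r\equiv\pm1 \pmod d$, a positive answer to
Krashen's question follows from Amitsur's conjecture for one auxiliary algebra
of degree $n$. This gives the following results, in any characteristic.

\begin{theorem}
Let $r$ be prime to $n$, with $r\equiv\pm1\pmod d$. Suppose that either
\begin{enumerate}
\item[(a)] $A$ contains a Galois field extension of $K$ of degree $n$ with
solvable group, or
\item[(b)] $n$ is odd and $r$ lies in the subgroup of $(\ZZ/n\ZZ)^\times$
generated by $-1$ and $2$.
\end{enumerate}
Then $X_k(A)$ and $X_k(A^r)$ are birational over $K$.
\end{theorem}

\begin{corollary}
The varieties $X_k(A)$ and $X_k(A^r)$ are birational for all $r$ prime to $n$
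in each of the following cases:
\begin{enumerate}
\item $k\in\{2,3,4,6\}$, and $A$ is as in \textup{(a)}, for example any central
simple algebra over a number field;
\item $n$ is a power of $3$ and $9\nmid k$, for example $n=9$ and $k$ is
arbitrary.
\end{enumerate}
\end{corollary}

\noindent
For $k=1$, the theorem is due to Amitsur \cite{Amitsur} and Roquette
\cite{Roquette} in case (a) and to Tregub \cite{Tregub} in case (b). Koll\'ar
\cite{Kollar} has proved Amitsur's conjecture when $n$ is not a prime power.
For general $k$, Krashen \cite{Krashen} reduces many instances of his question
to prime power degree. The closest earlier work is that of Florence
\cite{Florence}, who shows that $X_k(A)$ is birational to the product of
$X_d(A)$ and a projective space. We use this result, as well as his method of
twisting Grassmannians by a torus. The main new cases here are those in which
$A$ is a division algebra of prime power degree and $k>1$ divides $n$. Then
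$X_k(A)$ is incompressible \cite{Karpenko}, so no projective space can be split
off.

\medskip\noindent
We do not settle Krashen's question in general, and we obtain no new case of
Amitsur's conjecture itself. The cases left open are described at the end.

\section{The case $k=1$}\label{sec:one}

\noindent
The results of this section are known. We recall them in the language of
torsors, which is how they will be used. Over a finite field all central simple
algebras are split, so from now on $K$ is infinite.

\medskip\noindent
Choose an \'etale subalgebra $L\subset A$ of dimension $n$; in case (a), take
the given Galois extension. Let
$$T=(R_{L/K}\GG_m)/\GG_m\subset\PGL(L).$$
For any field $F\supset K$, Hilbert's Theorem 90 and Shapiro's lemma show that
the boundary map is an isomorphism
$$H^1(F,T)\cong\ker\bigl(\Br(F)\to\Br(L\otimes_KF)\bigr).$$
Write $E_\gamma$ for the $T$-torsor attached to a class $\gamma$ in this
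kernel. The class $\alpha$ of $A$ is one such class.

\medskip\noindent
If $E$ is a $T$-torsor and $Y$ is a quasi-projective $T$-variety, the twist
$E\wedge Y$ is the quotient of $E\times Y$ by the action
$t(e,y)=(t^{-1}e,ty)$. It is again a $T$-variety, since $T$ is commutative, and
$E_\gamma\wedge E_{\gamma'}\cong E_{\gamma+\gamma'}$. Let $D$ be the
$F$-algebra of degree $n$ and class $\gamma$. We normalize the sign of the
boundary map so that $E_\gamma$ induces the $\PGL(L)$-torsor corresponding to
$D$. Then
\begin{equation}\label{eq:twist}
X_k(D)\cong E_\gamma\wedge\Gr(k,L)
\end{equation}
for all $k$, where $\Gr(k,L)$ is the Grassmannian of $k$-dimensional subspaces
of $L$. The invertible elements form a dense open subset of $\PP(L)=\Gr(1,L)$
isomorphic to $T$. Hence $E_\gamma$ is a dense open subset of $X_1(D)$.

\medskip\noindent
Inverting the action turns $E_\gamma$ into $E_{-\gamma}$ without changing the
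underlying variety. Thus $X_1(D)$ and $X_1(D^{-1})$ are always birational.

\medskip\noindent
Suppose next that $L/K$ is cyclic with generator $\sigma$. We may take $r>0$,
and we choose $s>0$ with $rs\equiv1\pmod n$. The norm
$1+\sigma+\dots+\sigma^{n-1}$ is the zero endomorphism of $T$, so
$u=1+\sigma+\dots+\sigma^{r-1}$ is an automorphism of $T$, with inverse
$1+\sigma^r+\dots+\sigma^{r(s-1)}$. Since $\sigma$ fixes the scalars, it acts
trivially on $H^1(F,T)\subset\Br(F)$, and $u$ acts there as multiplication by
$r$. Therefore $E_\gamma$ and $E_{r\gamma}$ are isomorphic as varieties. This
is Amitsur's theorem. For noncyclic groups we quote its extension by Roquette
\cite{Roquette}: if a central simple $F$-algebra $D$ of degree $n$ contains a
solvable Galois field extension of $F$ of degree $n$, then $X_1(D)$ and
$X_1(D^r)$ are birational for every $r$ prime to $n$.

\medskip\noindent
Finally, let $n$ be odd and $L$ arbitrary. Tregub's theorem amounts to the
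statement that $X=X_1(D)$ and $Y=X_1(D^{-2})$ are birational. We prove it with
the vector bundle that de Jong and Ho \cite{deJongHo} descend in degree $5$.
Over a separable closure of $F$, write $X=\PP(V)$ and $Y=\PP(W)$. The Brauer
obstruction to descending $\OO(2,1)$ is $2\gamma-2\gamma=0$, so
$\Omega^1_{\PP(V)}(2)\boxtimes\OO_{\PP(W)}(1)$ comes from a vector bundle
$\mathcal{E}$ on $X\times Y$. Geometrically, a section of $\mathcal{E}$ is a
linear map $w\mapsto\omega_w$ from $W$ to the alternating forms on $V$, and its
zero scheme is
$$Z=\{(v,w):\omega_w(v,-)=0\}.$$
For fixed $v$, these are $n-1$ linear conditions on $w$. For fixed $w$, they
are linear conditions on $v$ of rank at most $n-1$, because $n$ is odd. Each
projection from $Z$ is thus an isomorphism over the open set where the
corresponding rank equals $n-1$. It suffices to find a section over $F$ for
which both ranks equal $n-1$ at some geometric point of $Z$.

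\medskip\noindent
Choose coordinates $x_0,\dots,x_{n-1}$ on $V$ and put $v_0=(1,0,\dots,0)$.
Consider the sections for which the conditions imposed by $v_0$ have rank $n-1$
and their solution $w$ has $\omega_w$ of rank $n-1$. They form an open set. To
see that it is nonempty, take a basis $w_0,\dots,w_{n-1}$ of $W$, let
$\omega_{w_0}$ have kernel spanned by $v_0$, and put
$\omega_{w_i}=x_0\wedge x_i$ for $i>0$. As $F$ is infinite, this open set
contains a section defined over $F$. So $X$ and $Y$ are birational. Repeating
this construction and the one for $-1$, we find that $X_1(D)$ and $X_1(D^r)$
are birational for every $r$ as in (b).

\section{The case $r\equiv1$}\label{sec:plus}

\noindent
Now let $k$ be arbitrary, and suppose that $r\equiv1\pmod d$. We will fiber
open subsets of $X_k(A)$ and $X_k(A^r)$ over the same base, a form of the torus
quotient of Gelfand and MacPherson \cite{GM}, and compare the generic fibers.

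\medskip\noindent
Over a separable closure $K^s$, the primitive idempotents form a basis of
$L\otimes K^s$ that is permuted by the Galois group. Let $U\subset\Gr(k,L)$ be
the locus where all Pl\"ucker coordinates with respect to this basis are
nonzero. It is a dense affine open subset, defined over $K$ and stable under
$T$. Put $B=\Spec\OO(U)^T$, a geometrically integral variety over $K$.

\medskip\noindent
We claim that $U\to B$ is a $T$-torsor. This may be checked over $K^s$. There
$U$ is a closed subvariety of the dense torus $S$ of the Pl\"ucker space, and
$T$ acts by translations through a homomorphism $T\to S$. The character group
of $T$ is generated by the ratios $t_i/t_j$ with $i\neq j$. Since $k-1\le n-2$,
there is a set $I$ of $k-1$ indices containing neither $i$ nor $j$, and the
ratio of the Pl\"ucker coordinates indexed by $I\cup\{i\}$ and $I\cup\{j\}$
pulls back to $t_i/t_j$. Hence $T\to S$ is a closed immersion. The map $U\to B$
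is then the restriction of the torsor $S\to S/T$ to a closed subvariety of
$S/T$, which proves the claim.

\medskip\noindent
Let $F=K(B)$. The generic fiber of $U\to B$ is $E_\beta$ for a class
$\beta\in\Br(F)$. We claim that
\begin{equation}\label{eq:order}
d\beta=0.
\end{equation}
Indeed, the Pl\"ucker embedding gives a $T$-equivariant morphism
$E_\beta\to\PP(\bigwedge^kL)_F$. Twisting by $E_{-\beta}$ gives a morphism from
the trivial torsor to $E_{-\beta}\wedge\PP(\bigwedge^kL)$, so this
Brauer-Severi variety has an $F$-point. Its class is $-k\beta$, because scalars
act on $\bigwedge^kL$ through their $k$th powers. Thus $k\beta=0$. Also
$n\beta=0$, since $\beta$ is the class of an algebra of degree $n$, and
\eqref{eq:order} follows.

\medskip\noindent
By \eqref{eq:twist}, the twists $E_\alpha\wedge U$ and $E_{r\alpha}\wedge U$
are dense open subsets of $X_k(A)$ and $X_k(A^r)$. Both are $T$-torsors over
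$B$, with generic fibers $E_{\alpha+\beta}$ and $E_{r\alpha+\beta}$,
respectively. Since $r\equiv1\pmod d$, equation \eqref{eq:order} gives
$$r\alpha+\beta=r(\alpha+\beta)\quad\text{in }\Br(F).$$
Let $D$ be the $F$-algebra of degree $n$ and class $\alpha+\beta$. The two
generic fibers are then dense open subsets of $X_1(D)$ and $X_1(D^r)$, and we
obtain isomorphisms of function fields over $K$,
\begin{equation}\label{eq:fields}
K\bigl(X_k(A)\bigr)\cong F\bigl(X_1(D)\bigr),\qquad
K\bigl(X_k(A^r)\bigr)\cong F\bigl(X_1(D^r)\bigr).
\end{equation}
Neither (a) nor (b) has been used so far. Thus $X_k(A)$ and $X_k(A^r)$ are
birational over $K$ whenever $X_1(D)$ and $X_1(D^r)$ are birational over $F$.

\medskip\noindent
In case (a), the algebra $L\otimes_KF$ is a field, because $B$ is geometrically
integral, and it is Galois over $F$ with the same solvable group. It has degree
$n$ and splits $D$, so it embeds in $D$, and Roquette's theorem applies. In
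case (b), the algebra $D$ has odd degree $n$, and the last result of
Section~\ref{sec:one} applies. This proves the theorem when
$r\equiv1\pmod d$.

\section{The case $r\equiv-1$}

\noindent
Here we use the main theorem of \cite{Florence}: for an \'etale algebra $L$ of
dimension $n$, there is a $T$-equivariant birational map from $\Gr(k,L)$ to
$\Gr(d,L)\times\PP^N$, where $T$ acts trivially on the second factor and
$N=(k-d)(n-k-d)$. Twisting by $E_\alpha$ shows that
\begin{equation}\label{eq:florence}
X_k(A)\text{ is birational to }X_d(A)\times\PP^N.
\end{equation}
Neither $d$ nor $N$ changes when $k$ is replaced by $n-k$. Moreover,
$X_{n-k}(A)\cong X_k(A^{-1})$ by duality of Grassmannians. So $X_k(A)$ and
$X_k(A^{-1})$ are birational, for every $A$.

\medskip\noindent
Suppose that $r\equiv-1\pmod d$. Conditions (a) and (b) are unaffected by the
sign of $r$, so Section~\ref{sec:plus} shows that $X_k(A)$ is birational to
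$X_k(A^{-r})$. By the previous paragraph, the latter is birational to
$X_k(A^r)$. This completes the proof of the theorem.

\section{General $r$}

\noindent
If $d\in\{1,2,3,4,6\}$, then every unit modulo $d$ is $\pm1$, and the
congruence in the theorem is automatic. This gives part (1) of the corollary;
the example follows because every central simple algebra over a number field is
cyclic \cite[\S18.6]{Pierce}. In part (2), we have $d=1$ or $d=3$, and
condition (b) holds for every $r$ because $2$ is a primitive root modulo every
power of $3$. This proves the corollary.

\medskip\noindent
For larger $d$, the theorem still bounds the number of birational types
independently of $n$. Let $n$ be a power of an odd prime $p$ with
$2^{p-1}\not\equiv1\pmod{p^2}$, and let $p$ divide $k$. Then $2^{p-1}$
generates the group of units modulo $n$ that are congruent to $1$ modulo $p$.
Hence every $r\equiv\pm1\pmod d$ satisfies (b). Applying the theorem to each
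power of $A$, we see that the birational type of $X_k(A^r)$ depends only on
$\pm r$ modulo $d$. So at most $\varphi(d)/2$ types occur, for any algebra $A$
of degree $n$.

\medskip\noindent
When neither $k$ nor $n-k$ divides $n$, earlier results already make the
congruence unnecessary. In that case $N\ge d^2$ in \eqref{eq:florence}. Krashen
and Saltman \cite{KS} show that $X_d(A)\times\PP^{d(d-1)}$ is birational to the
$d$th symmetric power of $X_1(A)$, so the birational type of $X_1(A)$
determines that of $X_k(A)$. Under (a) or (b), the only case that we leave open
is therefore the one in which $d=\min(k,n-k)$ and $r\not\equiv\pm1\pmod d$.
Outside (a) and (b), the reduction \eqref{eq:fields} remains valid for
$r\equiv1\pmod d$, but to conclude one needs Amitsur's conjecture for $D$.

\end{document}
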